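# Receiver-Device-Independent Quantum Key Distribution with Two States at Arbitrary Loss

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that two states and one bound on their overlap suffice for quantum key distribution with a black-box receiver, whatever the loss. The known two-state protocol in this scenario stops at transmission $\eta=1/2$. Its extensions to lower transmission use more than $1/\eta$ states, with all complex overlaps characterised. In our protocol the receiver interferes blocks of pulses and keeps its settings secret. We prove finite-size security against general attacks, allowing arbitrary memory in the receiver. With weak coherent pulses, linear optics and threshold detectors at any fixed visibility, the key rate per pulse is $\Omega\big(\eta/[\log(1/\eta)(\log\log(1/\eta))^2]\big)$. This is within a polylogarithmic factor of the repeaterless bound. The proof also covers sources known only through their dimension or the information they emit, and then gives a key per photon linear in $\eta$. The prefactors are very small, so the protocol is a proof of principle.

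## 1 Introduction

The detectors are the most exposed part of a quantum key distribution (QKD) system, since the eavesdropper controls the light that reaches them. Blinding attacks exploit this [1]. Treating the receiver as a black box removes the weakness but makes loss dangerous, because a dishonest device can choose when to click. If the receiver has $n_B$ settings per signal, no key is possible for $\eta\le 1/n_B$ [2,3].

Ioannou *et al.* [4] introduced receiver-device-independent QKD, in which the only knowledge of the source concerns the overlaps of its states. Their simplest protocol uses two states and one inequality, $|\langle\psi_+|\psi_-\rangle|\ge\gamma$, and requires $\eta>1/2$. To go further they use $n_B>1/\eta$ states and constrain the whole complex Gram matrix. The companion paper [5] proves that the threshold $1/n_B$ is reached in the noiseless case, and Ref. [6] transfers this to ideal routed Bell tests. These analyses are restricted to collective attacks.

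Later work has strengthened either the security or the source model. One-sided device-independent protocols have been proved secure against coherent attacks when Alice's measurements are trusted and the untrusted side has an efficiency above one half [7], see also [8]. Beigi and Tomamichel [9] recover the BB84 rate with an arbitrary joint measurement on Bob's side and a trusted Alice, for error rates up to 11%. On the source side, the dimension bound of Ref. [10] has been relaxed to bounds on the emitted information [11,12], with security against collective attacks [13]. To our knowledge, no published protocol tolerates arbitrary loss with a black-box receiver and only two states, or only a dimension or information bound.

Here we give such a protocol. It keeps the source and the single overlap bound of the two-state protocol of Ref. [4]. It works for every $\eta>0$ and every nonzero visibility, and it is secure against general attacks. Its rate is $\eta$ up to a polylogarithmic factor, whereas no repeaterless protocol, even with trusted devices, can exceed $-\log(1-\eta)$ per mode [14].

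Bob applies a secret sign to each pulse and interferes blocks of $L$ pulses. A block has $2^L$ settings, so the limit $1/n_B$ is no obstacle. One click leaves Alice and Bob with two $L$-bit strings whose correlation is about $1/\sqrt L$. The information available to Eve, including everything that the receiver can signal through its choice of clicks, is at most of order $\log(1/\eta)\log L$ bits per block. We show that a key can be distilled once this is a small fraction of $\sqrt L$.

Several ingredients are borrowed. Bounding Eve's information from the source alone is the idea of the round-robin protocol [15,16], which is however insecure with an untrusted receiver [17]. Mazzoncini *et al.* [18] obtain keys from a gap between quantum and classical communication, assuming short-lived quantum memories. The interferometer is that of Guha's Hadamard receiver [19]. The post-processing is the iterated pair comparison of Maurer and Gander [20], used in QKD in Ref. [21]. Its good yield for weak correlations is known from the classical satellite model [22]. Our main tool is the min-entropy sampling of König and Renner [23], with a symmetrisation in the spirit of Ref. [24]. The new elements are the protocol and its security proof with a black-box receiver.

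## 2 Scenario

Alice sends $M$ blocks of $L$ pulses, where $L\ge2$ is a power of two. For each pulse she has an input $x_i=\pm1$ and Bob has a setting $y_i=\pm1$. For block $m$, Bob's device returns either $b_m=\varnothing$ or a conclusive outcome $b_m=(j,\alpha)$, with $j\in\{1,\dots,L\}$ and $\alpha=\pm1$.

We make the usual general assumptions. (i) All random choices of the users are uniform and independent of Eve and the devices. Their classical processing is trusted and their classical channel is authenticated. (ii) Only the pulses and the prescribed messages leave the laboratories. As in device-independent QKD, this includes leakage through later reuse of the devices [25]. (iii) Quantum theory holds.

The source satisfies one of the following two conditions. In both, the states describe everything that leaves Alice's laboratory, side channels included.

**(iv) Overlap bound.** The pulses are in a product state $\bigotimes_i\rho_{i,x_i}$, and

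$$\big\|\sqrt{\rho_{i,+}}\sqrt{\rho_{i,-}}\big\|_1\ge\gamma \tag{1}$$

for a known $\gamma\in(0,1)$. For pure states this is the assumption of Ref. [4]. The states may be mixed and may vary from pulse to pulse. We write $q=(1-\gamma)/2$.

**(iv′) Information bound.** The blocks are in a product state, and the $L$ inputs of a block can be guessed from its state with probability at most $2^{I-L}$.

A source of $d$-dimensional blocks satisfies (iv′) with $I=\log d$. Our results also hold with $I=2\log d$ if such a source shares entanglement with Eve and with Bob's device, provided each block is prepared from its own register and inputs.

Nothing is assumed about the channel or the receiver. Eve applies an arbitrary channel to all pulses jointly, keeps a system $E$, and sends a system $B$ to Bob's device. The device receives the whole string $y$ and measures $B$ with an arbitrary POVM $\{F_{b|y}\}$. No message is sent until all outcomes are recorded, so this includes sequential devices with quantum memory.

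A protocol is $\epsilon_c$-correct if it ends with unequal keys with probability at most $\epsilon_c$. It is $\epsilon_s$-secret if

$$\Delta:=\tfrac12\|\rho_{KE'}-\pi_K\otimes\rho_{E'}\|_1\le\epsilon_s .$$

Here $\rho_{KE'}$ is the subnormalised state on the event of no abort, $K$ is Alice's key, $E'$ consists of $E$ and all messages, and $\pi$ denotes a maximally mixed state. Logarithms are in base two, $h$ is the binary entropy and $D$ is the binary relative entropy.

## 3 Protocol

Fix an $L\times L$ Hadamard matrix $\mathsf H$, with entries $\pm1$ and orthogonal rows. Fix positive integers $N,t,s,\lambda$, and put $n=NL$, $g=2^t$ and $k=gs$.

1. **Transmission.** Alice and Bob choose $x$ and $y$, and Bob records the outcomes.

2. **Sifting.** Bob aborts if fewer than $N$ blocks are conclusive. Otherwise he announces the set $C$ of the first $N$ conclusive blocks. For a block in $C$ with outcome $(j,\alpha)$, the raw bits are
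$$X_i=x_i,\qquad Y_i=\alpha\,\mathsf H_{ji}\,y_i,\qquad i=1,\dots,L. \tag{2}$$
This defines two strings $X,Y$ of length $n$.

3. **Shuffling.** The users reorder both strings by a public random permutation $\Pi$. We call the new positions *slots*. They disclose the first $1250\lambda$ slots and abort unless the fraction of agreements there lies in $[0.44,0.56]$. The other slots in the first half are the *working slots*. The second half is the *reserve*, which is never disclosed or used.

4. **Pair comparison.** Initially each working slot forms a group. The following is repeated $t$ times. The groups are paired in order, and an unpaired group is dropped. For each pair, each user announces the product of their bits in the first slots of the two groups. The groups are merged if the announcements agree, and both are dropped otherwise. At the end the users abort if fewer than $s$ groups remain. Otherwise they keep the first $s$ groups, and their bits in the first slot of each form strings $S$ and $S'$.

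5. **Error correction and privacy amplification.** Alice sends $\ell_{\rm EC}$ bits, from which Bob estimates $S$. They compare two-universal hashes of $\lambda$ bits and abort on a mismatch. They then apply a two-universal hash with $\ell$ output bits.

Write $W_i=X_iY_i$. By induction, $W$ is constant on every group, and two paired groups merge exactly when their values of $W$ coincide. Each round of step 4 therefore roughly doubles a weak correlation and keeps about a quarter of the groups.

## 4 Security analysis

For a classical string $Z$ of $|Z|$ bits, we measure Eve's knowledge by the *deficit*

$$\operatorname{def}(Z|E)=|Z|+\log p_g(Z|E),$$

where $p_g$ is the optimal guessing probability. After sifting, the deficit of $XY$ is bounded, up to a small error in the state, by

$$\kappa=\log\binom MN+N\log(2L)+\kappa_A . \tag{3}$$

The first two terms count the receiver's possible choices of blocks and outcomes. The last is due to the source. Under (iv′) it is $\kappa_A=NI$. Under (iv) it is $\kappa_A=n\,h(f)$, for any $f\in(q,1/2]$ such that

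$$nD(f\|q)\ge\log\binom MN+\lambda . \tag{4}$$

**Result 1 (finite-size security).** *Assume (i)–(iii) and either (iv) or (iv′). Suppose that $1250\lambda\le n/2$ and $k\le n/5$. Let $r$ be a divisor of $s$, and let $J=1+\lfloor n/(5k)\rfloor$. If*

$$\ell\le s-\frac{5k}{n}(\kappa+2\lambda)-k\sqrt{\frac\lambda r}-2rJ\log(4n)-\ell_{\rm EC}-2\lambda, \tag{5}$$

*then the protocol is $2^{-\lambda}$-correct and $9\cdot2^{-\lambda/2}$-secret against general attacks.*

The proof is in Appendix A. Its main difficulty is that the surviving slots depend on the data, which Eve and the receiver can influence. We handle this by giving Eve the whole string $W$. The selection is then fixed by the arrangement of signs in the slots, and every surviving slot is interchangeable with the reserve slots of the same sign. The $k$ surviving bits thus behave as a random sample, and they carry at most about a fraction $5k/n$ of the deficit. The announcements reveal $k-s$ of these bits, which leaves the first two terms of Eq. (5).

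Secrecy does not rely on an estimate of the error rate. If an attack destroys the correlation, error correction fails and the protocol aborts.

The rate obtained with honest devices depends on two numbers. One is the probability $p$ that a block is conclusive. The other is the expectation $\delta$ of $L^{-1}\sum_iX_iY_i$ in a conclusive block. Define

$$\delta_t=\tanh(g\operatorname{artanh}\delta),\qquad \varepsilon=\varepsilon_A+\frac1L\log\frac{2eL}{p}. \tag{6}$$

Under (iv′), $\varepsilon_A=I/L$. Under (iv), $\varepsilon_A=h(f)$, for any $f\in(q,1/2]$ with $LD(f\|q)>\log(e/p)$.

**Result 2 (key rate).** *Suppose that the honest blocks are independent and identically distributed, with $p>0$, $0<\delta\le0.1$ and $\delta_t>5\delta/2$. Then every rate per pulse below*

$$R=\frac{p\,\delta}{2g\,\delta_t}\left[1-h\Big(\frac{1-\delta_t}2\Big)-5g\varepsilon\right] \tag{7}$$

*is achievable. The security errors and the honest abort probability vanish as $M\to\infty$. In particular, if $\varepsilon\le0.03\,\delta$, the rate $p\delta^2/25$ is achievable for a suitable $t$.*

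The proof is in Appendix B. Note that $\varepsilon$ only has to be small compared with $\delta$. It may far exceed the mutual information between a pair of raw bits, which is of order $\delta^2$.

## 5 Optical realization

Alice sends the polarised coherent states

$$|\psi_x\rangle=|\sqrt\mu\rangle_{\rm H}\,|x\sqrt\mu\rangle_{\rm V},\qquad x=\pm1 . \tag{8}$$

These are the two states of Ref. [4] with $\theta=\pi/2$. Their overlap is $e^{-2\mu}\ge1-2\mu$. No phase randomisation or decoy states are used.

The honest receiver multiplies the vertical amplitude of pulse $i$ by $y_i$. It applies the passive transformation $\mathsf H/\sqrt L$ to the $L$ vertical modes of the block and leaves the horizontal modes unchanged. It then measures each time bin $j$ in the diagonal polarisation basis $\alpha=\pm1$ with threshold detectors. The block is conclusive if exactly one of these $2L$ outputs clicks.

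Let $\eta$ be the total transmission, including detection efficiency. Let $v$ be the visibility and $\nu$ the mean number of dark counts per output. Appendix C specifies this noise model and shows that

$$\Lambda e^{-\Lambda}\le p\le\Lambda,\qquad e^{-\Lambda}v'\le\delta\sqrt L\le e^{\Lambda}v', \tag{9}$$

where $\Lambda=2L(\eta\mu+\nu)$ and $v'=v\eta\mu/(\eta\mu+\nu)$. The model is used only to predict the rate and plays no role in security.

**Result 3 (two states, arbitrary loss).** *Let $\eta,v\in(0,1]$ and $a=\log(2/\eta)$. Let $L\ge2$ be the smallest power of two with $\sqrt L\ge1000\,(a/v)\log L$. Set $\mu=a/(4L)$ and suppose that $\nu\le\eta\mu$. With the overlap bound $\gamma=1-2\mu$ as the only knowledge of the states, the protocol achieves the rate*

$$\frac{\eta\,a\,v^2}{5400\,L}=\Omega\!\left(\frac{\eta\,v^4}{a\,\log^2(2a/v)}\right) \tag{10}$$

*per pulse against general attacks. The implied constant is universal.*

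The proof is in Appendix D. For comparison, the two-state protocol of Ref. [4] has zero rate for $\eta\le1/2$. In the many-state protocols [4,5] with uniform inputs, sifting keeps at most a fraction $2/n_B<2\eta$ of the clicks. Their ideal single-photon version therefore has a rate below $2\eta^2$.

The overlap bound need not be tight. Choose the parameters for transmission $\eta/2$, and let Alice send half the prescribed intensity through the actual channel. Bob's statistics are then those of Result 3 at $\eta/2$. Equation (1) still holds if each pulse is accompanied by a side channel whose two states have overlap at least $1-\mu$. The tolerated side channel thus shrinks only polylogarithmically with $\eta$.

The same receiver serves for a source that sends one photon per block, in the state

$$\frac1{\sqrt{2L}}\sum_{i=1}^L\big(|i,{\rm H}\rangle+x_i|i,{\rm V}\rangle\big). \tag{11}$$

Suppose that the photon is detected with probability $\eta$, and that with probability $1-v$ its outcome is replaced by a uniformly random one. Then $p=\eta$ and $\delta=v/\sqrt L$ (Appendix C). Substituting in the last statement of Result 2 and multiplying by $L$ gives the following.

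**Result 4 (information or dimension bound).** *Assume only (iv′) about the source, with*

$$I+\log(2eL/\eta)\le0.03\,v\sqrt L . \tag{12}$$

*Then the states (11) yield $\eta v^2/25$ secret bits per emitted photon against general attacks.*

For the dimension bound $d=2L$, with or without shared entanglement, Eq. (12) is met with $L=O\big(v^{-2}\log^2(2/(\eta v))\big)$. A dimension bound alone therefore allows QKD at every detection efficiency and every nonzero visibility.

## 6 Conclusion

The 3 dB limit of two-state receiver-device-independent QKD can be removed without any further characterisation of the source. A receiver that measures blocks of pulses jointly obtains a key at every transmission from one overlap bound. Security holds against general attacks, and the rate has the optimal exponent in $\eta$.

The protocol is far from practical. For example, take $\eta=10^{-3}$, no noise, $L=2^{24}$, $\mu=1/L$, $f=7/L$ and $g=2^{12}$. Then $L\varepsilon\approx194$, and Eq. (7) gives about $2\times10^{-11}$ bits per pulse. The advantage over many-state protocols lies in the assumptions, the security and the scaling, and not in the rate at moderate loss. We have not implemented the protocol.

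Three questions remain open. The first is whether much shorter blocks suffice, for instance by testing more of the statistics. The second is whether two states allow a rate exactly linear in $\eta$. The third is how far the independence of the pulses can be relaxed. Condition (iv′) already allows arbitrary correlations within a block, but not between blocks.

## Appendix A: Bounding Eve's information

States may be subnormalised. We use the following standard facts for a state $\tau_{ZE}$ that is classical on $Z$.

- **(F1)** $\operatorname{def}(Z|E)\le\kappa$ if and only if $\tau_{ZE}\le2^\kappa\pi_Z\otimes\sigma_E$ for some normalised state $\sigma_E$ [26].
- **(F2)** Revealing $l$ classical bits multiplies $p_g(Z|E)$ by at most $2^l$. Processing $E$, or restricting to a classical event, does not increase it.
- **(F3)** Two-universal hashing of $Z$ to $\ell$ bits gives $\Delta\le\frac12\sqrt{2^\ell p_g(Z|E)}$ [27].

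Regard $\Delta$ as a function of the state on which the remaining steps of the protocol act. Then $\Delta(\rho)\le\Delta(\tau)+\|\rho-\tau\|_1$ and $\Delta(\tau)\le\operatorname{tr}\tau$. Giving Eve more information cannot decrease $\Delta$, and $\Delta$ is additive over the values of a classical variable that she holds.

We may take $E$ finite-dimensional. The general case follows by compressing $E$ to larger and larger finite-dimensional subspaces, since the states converge in trace norm.

### A.1 The state after sifting

**Lemma 1.** *Let $\rho_{XYCE}$ be the state after step 2, restricted to no abort. There is a state $\tau$, classical on $XYC$, with $\|\rho-\tau\|_1\le2\cdot2^{-\lambda/2}$ and $\operatorname{def}(XY|CE)_\tau\le\kappa$.*

*Proof.* Let $c=(C,(b_m)_{m\in C})$. Let $F_{c|y}\le\mathbb 1$ be the sum of the $F_{b|y}$ over the strings $b$ that lead to $c$. Let $\mathcal N$ be Eve's channel and $\mathcal N_E=\operatorname{tr}_B\circ\mathcal N$. Eve's unnormalised state for given $c,x_C,y_C$ is

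$$4^{-n}\,\mathbb E\,\operatorname{tr}_B\!\big[F_{c|y}\,\mathcal N(\rho_x)\big]\le4^{-n}\,\mathcal N_E(\rho_{x_C}\otimes\bar\rho_C). \tag{13}$$

The average is over the inputs and settings outside $C$, and $\bar\rho_C$ is the average state of the blocks outside $C$.

Suppose that for every $C$ there is a state $\sigma_C$ such that

$$\rho_{x_C}\le2^{\kappa_A}\sigma_C\quad\text{for all }x_C . \tag{14}$$

Given $C$, $X$ and $Y$, there are $(2L)^N$ values of $c$, and each fixes $y_C$ through Eq. (2). Summing Eq. (13) over them gives

$$\rho_{XYCE}\le2^{\kappa_A}(2L)^N\,\pi_{XY}\otimes\sum_C|C\rangle\langle C|\otimes\mathcal N_E(\sigma_C\otimes\bar\rho_C).$$

The sum has trace at most $\binom MN$, so the deficit is at most $\kappa$ by (F1).

Under (iv′), Eq. (14) follows by applying (F1) to each block, and we take $\tau=\rho$. For an entangled $d$-dimensional source, let $Q_C$ be the blocks in $C$, and let $G$ comprise the other emitted blocks and the systems initially held by Eve and Bob's device. Then $\rho^{x_C}_{Q_CG}\le d^{2N}\pi_{Q_C}\otimes\rho_G$, where $\rho_G$ does not depend on $x_C$. This replaces Eq. (14) in the same argument.

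Now assume (iv). By Uhlmann's theorem, the two states of a pulse have purifications $\phi_\pm$ with real overlap $\gamma'\ge\gamma$. Choose unit vectors $e_\pm$ with overlap $\gamma/\gamma'$. The map

$$\sqrt{1-q}\,|0\rangle\pm\sqrt q\,|1\rangle\mapsto|\phi_\pm\rangle|e_\pm\rangle$$

preserves inner products, so it extends to an isometry. We absorb this isometry, and the discarding of the extra systems, into $\mathcal N$. Alice may therefore be taken to send the qubit states on the left.

Equivalently, for each pulse she prepares $\sqrt{1-q}\,|00\rangle+\sqrt q\,|11\rangle$, sends the second qubit, and obtains $x_i$ by measuring the first in the basis $|\pm\rangle$. We delay this measurement until $C$ is known.

Let $P_C$ project her $n$ qubits in $C$ onto Hamming weight at most $fn$. Define $\tau$ by applying $P_C$ just before her measurement. Her qubits have independent weights of mean $q$, and the attack does not act on them. By the Chernoff bound and Eq. (4), the probability that *some* set of $N$ blocks has weight above $fn$ is at most

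$$\binom MN2^{-nD(f\|q)}\le2^{-\lambda}.$$

All the $P_C$ are diagonal in one basis. The projection thus removes a vector of squared norm at most $2^{-\lambda}$ from the purified state, however $C$ was chosen. Hence $\|\rho-\tau\|_1\le2\cdot2^{-\lambda/2}$.

For fixed $c$, the projector $P_C$ commutes with $\mathcal N$ and $F_{c|y}$. On the initial entangled state it can be moved to the transmitted qubits. So Eq. (13) holds for $\tau$, with $\rho_{x_C}$ replaced by the projector onto the unnormalised vector

$$\sum_{|z|\le fn}\pm\sqrt{p_z}\,|z\rangle,\qquad p_z=q^{|z|}(1-q)^{n-|z|}.$$

Only the signs depend on $x_C$, and there are at most $2^{nh(f)}$ terms. By Cauchy–Schwarz, this operator is at most $2^{nh(f)}\sum_zp_z|z\rangle\langle z|$. This is Eq. (14). ∎

### A.2 Sampling

The next lemma is a version of the sampling theorem of König and Renner [23]. We include a proof, which follows their method of splitting and recombining.

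**Lemma 2.** *Let $Z$ be an $r\times J$ array of cells $Z_{i,j}$ of $k/r$ bits each, with $J\ge2$. Let $\rho_{ZE}$ be normalised, with $\operatorname{def}(Z|E)\le\kappa'$. Choose $\mathbf j=(j_1,\dots,j_r)$ uniformly and put $Z_{\mathbf j}=(Z_{1,j_1},\dots,Z_{r,j_r})$. Then there are subnormalised states $\rho^{\mathbf j}$, classical on $Z$, with $\mathbb E\|\rho-\rho^{\mathbf j}\|_1\le3\cdot2^{-\lambda/2}$ and*

$$\operatorname{def}(Z_{\mathbf j}|E)_{\rho^{\mathbf j}}\le\frac{\kappa'+\lambda}J+k\sqrt{\frac\lambda r}+2\Gamma,\qquad\Gamma=rJ\log(4kJ). \tag{15}$$

*Proof.* The deficit of a normalised state lies between zero and the length of the string. So we may assume $0\le\kappa'\le kJ$. We may also assume $\lambda<r$ and $\Gamma<kJ$, since otherwise $\rho^{\mathbf j}=\rho$ satisfies Eq. (15). Put $\lambda'=\lceil\lambda+\Gamma\rceil\le2kJ$.

Number the cells $Z_1,\dots,Z_{rJ}$. Take $\sigma_E$ from (F1), restrict $E$ to its support, and put $\sigma_l=\pi_{Z_1\cdots Z_l}\otimes\sigma_E$. Let $\Psi$ purify $\rho$ on $ZEG$. For a vector $\varphi$, write $\varphi_l$ for its marginal on $Z_1\cdots Z_lE$.

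*Splitting.* We build a tree of vectors. A node of level $l$ with integer label $\beta$ satisfies $\varphi_l\le2^\beta\sigma_l$. The root is $\Psi$, with level $rJ$ and label $\lceil\kappa'\rceil$. For a node of level $l\ge1$, let

$$T=\sigma_{l-1}^{-1/2}\,\varphi_{l-1}\,\sigma_{l-1}^{-1/2}\le2^\beta .$$

For integers $-\lambda'<\beta'\le\beta$, let $P_{\beta'}$ be the spectral projector of $T$ on $(2^{\beta'-1},2^{\beta'}]$. Let $P_*$ be the one on $[0,2^{-\lambda'}]$. These projectors split $\varphi$ into a sum of vectors $\sigma_{l-1}^{1/2}P\sigma_{l-1}^{-1/2}\varphi$.

The vector belonging to $P_*$ has squared norm at most $2^{-\lambda'}$ and is discarded. The vector $\varphi'$ belonging to $P_{\beta'}$ becomes a child with label $\beta'$. With $\tilde\sigma=\sigma_{l-1}^{1/2}P_{\beta'}\sigma_{l-1}^{1/2}$, it satisfies

$$2^{\beta'-1}\tilde\sigma\le\varphi'_{l-1}\le2^{\beta'}\sigma_{l-1},\qquad\varphi'_l\le2^\beta\pi_{Z_l}\otimes\tilde\sigma .$$

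It is therefore a node of level $l-1$, and

$$\varphi'_l\le2^{\beta-\beta'+1}\,\pi_{Z_l}\otimes\varphi'_{l-1}. \tag{16}$$

Later splittings act only on $Z_1\cdots Z_{l-2}E$, so they preserve Eq. (16). All operators used are block diagonal in the basis of $Z$. Every vector in the tree, and every sum of such vectors, thus has a marginal on $ZE$ that is classical on $Z$.

*Orthogonality.* By the Schmidt decomposition of $\sigma_{l-1}^{-1/2}\varphi$, the parts of $\varphi$ can also be written as $\hat P\varphi$, with mutually orthogonal projectors $\hat P$ on $Z_l\cdots Z_{rJ}G$. Later splittings commute with these projectors. The leaves (the nodes of level zero) and the discarded vectors are therefore mutually orthogonal, and they sum to $\Psi$.

A node has at most $4kJ$ children. There are thus at most $2^\Gamma$ leaves and at most $2^\Gamma$ discarded vectors. The latter have total squared norm at most $2^{\Gamma-\lambda'}\le2^{-\lambda}$.

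*Sampling.* Consider a leaf $\chi$, and let $\beta_l$ be the label at level $l$ on its path. Put $d_l=\min\{k/r,\ \beta_l-\beta_{l-1}+1\}\ge0$. Then

$$\chi_l\le2^{d_l}\pi_{Z_l}\otimes\chi_{l-1},\qquad\sum_ld_l\le\kappa'+\lambda'+rJ\le\kappa'+\lambda+2\Gamma .$$

The cap $k/r$ is allowed because $Z_l$ is classical. Tracing out the unselected cells and chaining these inequalities gives

$$\chi_{Z_{\mathbf j}E}\le2^{d(\mathbf j)}\pi_{Z_{\mathbf j}}\otimes\chi_E,$$

where $d(\mathbf j)$ is the sum of $d_l$ over the selected cells.

The quantity $d(\mathbf j)$ is a sum of $r$ independent variables in $[0,k/r]$, with mean at most $(\kappa'+\lambda)/J+\Gamma$. By Hoeffding's inequality [28], it exceeds

$$d_*=\frac{\kappa'+\lambda}J+\Gamma+k\sqrt{\frac\lambda r}$$

with probability at most $e^{-2\lambda}$.

*Recombining.* Let $\Psi^{\mathbf j}$ be the sum of the leaves with $d(\mathbf j)\le d_*$, and let $\rho^{\mathbf j}$ be its marginal on $ZE$. Orthogonality gives $\|\Psi^{\mathbf j}\|\le1$ and $\mathbb E\|\Psi-\Psi^{\mathbf j}\|^2\le2\cdot2^{-\lambda}$. Hence $\mathbb E\|\rho-\rho^{\mathbf j}\|_1\le2\sqrt2\cdot2^{-\lambda/2}$.

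By Cauchy–Schwarz, $|\Psi^{\mathbf j}\rangle\langle\Psi^{\mathbf j}|\le2^\Gamma\sum|\chi\rangle\langle\chi|$, where the sum runs over the retained leaves. Since $\sum\operatorname{tr}\chi_E\le1$, the deficit is at most $d_*+\Gamma$. ∎

### A.3 Finite-size key length

We now prove Result 1. Correctness follows from the hash comparison in step 5. For secrecy, replace the sifted state by the state $\tau$ of Lemma 1, at a cost of $2\cdot2^{-\lambda/2}$ in $\Delta$.

*Revealing the errors.* Give Eve $W$. Let $P(w)$ be the weight of the value $w$, and let $\kappa_w=\operatorname{def}(X|CE)$ in the normalised conditional state. The map $(X,Y)\mapsto(X,W)$ is a bijection, so Lemma 1 gives

$$\sum_wP(w)2^{\kappa_w}\le2^\kappa .$$

The values with $\kappa_w>\kappa+\lambda$ have total weight at most $2^{-\lambda}$. We discard them and fix any other $w$.

*The reserve.* The pattern $\omega=w\circ\Pi$ lists the signs in the slots. It determines the outcome of the test in step 3 and all the groups in step 4.

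We claim that, with probability at most $2e^{-\lambda}$, the test is passed while the reserve contains fewer than $n/5$ slots of some sign. We use Hoeffding's inequality for sampling without replacement [28]. If some sign has frequency at most $0.42$ in $w$, the test is passed with probability at most $\exp(-2\cdot1250\lambda\cdot0.02^2)=e^{-\lambda}$. Otherwise, each sign has frequency below $0.4$ in the reserve with probability at most $\exp(-n\cdot0.02^2)\le e^{-\lambda}$. This proves the claim.

We discard these patterns. Patterns that lead to an abort contribute nothing. Fix any remaining $\omega$.

*Symmetrisation.* Divide the $s$ kept groups into $r$ sets of slots $\mathcal K_{1,1},\dots,\mathcal K_{r,1}$, each made of $s/r$ groups. Since $(J-1)k\le n/5$, we can choose disjoint sets $\mathcal K_{i,j}$ in the reserve, for $j=2,\dots,J$, each with the same number of slots of each sign as $\mathcal K_{i,1}$. Fix sign-preserving bijections between them.

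Let $\theta_{\mathbf j}$ be the permutation of slots that exchanges $\mathcal K_{i,1}$ with $\mathcal K_{i,j_i}$ for every $i$. It preserves $\omega$. Conditioned on $\omega$, the permutation $\Pi$ is uniform among those with $w\circ\Pi=\omega$. We may therefore generate it as

$$\Pi=\Pi'\circ\theta_{\mathbf j},$$

where $\Pi'$ is uniform in the same set and $\mathbf j$ is uniform and independent. Both are independent of the state of $XCE$ given $w$. Give both to Eve and fix $\Pi'$.

Let $Z_{i,j}$ be the bits of $X$ at the positions $\Pi'(\mathcal K_{i,j})$, and let $X'$ be all other bits of $X$. Under $\Pi$, the kept groups contain exactly $Z_{\mathbf j}$. All other disclosed or working slots contain bits of $X'$. By (F1),

$$\operatorname{def}(Z|X'CE)\le\kappa_w\le\kappa+\lambda .$$

Apply Lemma 2 with side information $X'CE$, at an average cost of $3\cdot2^{-\lambda/2}$. We can dephase $X'C$ in the resulting states without worsening either bound. Since $J\ge n/(5k)$ and $kJ\le n$,

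$$\operatorname{def}(Z_{\mathbf j}|X'CE)\le\kappa_*:=\frac{5k}n(\kappa+2\lambda)+k\sqrt{\frac\lambda r}+2rJ\log(4n).$$

*The announcements.* In steps 3 and 4, Bob's announcements equal Alice's up to signs fixed by $\omega$. Each product announced by Alice involves two groups that are then merged or both dropped. It is therefore either a function of $X'$ or a product of two bits of one kept group.

Let $V$ list the $k-s$ products of the first bit of each kept group with its other bits. All announcements of steps 3 and 4 are functions of $X'$ and $V$, and $Z_{\mathbf j}$ is in bijection with $(S,V)$. By (F2),

$$p_g(S|VX'CE)\le2^{k-s}\,2^{\kappa_*-k}=2^{\kappa_*-s}.$$

Step 5 reveals $\ell_{\rm EC}+\lambda$ further bits and restricts to the event that the hashes match. By (F2) and Eq. (5), the guessing probability is then at most $2^{-\ell-\lambda}$. By (F3), $\Delta\le\frac12 2^{-\lambda/2}$.

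Adding all contributions,

$$\Delta\le2\cdot2^{-\lambda/2}+2^{-\lambda}+2e^{-\lambda}+3\cdot2^{-\lambda/2}+\tfrac12 2^{-\lambda/2}\le9\cdot2^{-\lambda/2}.\qquad∎$$

## Appendix B: Asymptotic key rate

We prove Result 2. Fix $L$ and $t$. Take $N=\lfloor p'M\rfloor$ with $p'<p$ close to $p$, $\lambda=\lceil\log n\rceil$ and $r=\lceil n^{2/3}\rceil$, and let $M\to\infty$.

Since $\log\binom MN\le N\log(eM/N)$, Eq. (4) holds for large $M$ when $p'$ is close enough to $p$. Moreover $\kappa/n$ is asymptotically bounded by a quantity that tends to $\varepsilon$ as $p'\to p$.

With honest devices, step 2 succeeds with probability tending to one, and the average of $W$ converges in probability to $\delta$. The test of step 3 is passed with probability tending to one, because $(1+\delta)/2\le0.55$.

Given the number of each sign, the signs in the working slots are arranged uniformly at random. Consider such an arrangement with mean $\delta_i$, starting from $\delta_0=\delta$. By the law of large numbers, a fraction $(1+\delta_i^2)/2+o(1)$ of the pairs agree. The merged groups have mean sign $\delta_{i+1}+o(1)$, where

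$$\delta_{i+1}=\frac{2\delta_i}{1+\delta_i^2}.$$

They are again uniformly arranged given their numbers, by symmetry under permutations of the pairs. The recursion is solved by Eq. (6). Up to $o(n)$, the number of groups after $t$ rounds is

$$\frac n2\prod_{i=0}^{t-1}\frac{1+\delta_i^2}4=\frac n2\prod_{i=0}^{t-1}\frac{\delta_i}{2\delta_{i+1}}=\frac{n\delta}{2g\delta_t}.$$

Choose $s$ to be a multiple of $r$ that is smaller than this by an arbitrarily small fraction. The condition $\delta_t>5\delta/2$ ensures $k\le n/5$. The strings $S$ and $S'$ differ in a fraction $(1-\delta_t)/2+o(1)$ of positions. A two-universal hash of length $\ell_{\rm EC}=s\,h((1-\delta_t)/2)+o(s)$ thus allows Bob to recover $S$.

In Eq. (5), the terms containing $\lambda$ or $r$ are $O(n^{2/3}\log n)$. Dividing by $ML$, and using $n/(ML)\to p'$, gives Eq. (7) as $p'\to p$.

For the last statement, choose $t$ with $1\le g\delta<2$. Then $\delta_t\ge\tanh1>0.76$, so $1-h((1-\delta_t)/2)>0.47$. Also $5g\varepsilon\le10\varepsilon/\delta\le0.3$ and $\delta/(2g\delta_t)\ge\delta^2/4$. Hence $R>0.17\,p\delta^2/4>p\delta^2/25$. ∎

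## Appendix C: Noise model

For one block, put $\xi_j=L^{-1/2}\sum_i\mathsf H_{ji}x_iy_i$. Orthogonality of $\mathsf H$ gives $\sum_j\xi_j^2=L$. Each $\alpha\xi_j$ is distributed as $\xi$, the sum of $L$ independent signs divided by $\sqrt L$. This variable is symmetric and has $\mathbb E\xi^2=1$. When the outcome is $(j,\alpha)$, Eq. (2) gives $L^{-1}\sum_iX_iY_i=\alpha\xi_j/\sqrt L$.

For the states (8), the ideal amplitude at output $(j,\alpha)$ is $\sqrt{\eta\mu/2}\,(1+\alpha\xi_j)$. We model imperfect visibility by spreading a fraction $1-v$ of the light evenly over the outputs. Given the inputs, the outputs click independently, with probabilities $1-e^{-\bar n(\alpha\xi_j)}$, where

$$\bar n(\xi)=\frac{\eta\mu}2\big[v(1+\xi)^2+2(1-v)\big]+\nu .$$

The $2L$ mean counts add up to $\Lambda=2L(\eta\mu+\nu)$ for all inputs. Output $(j,\alpha)$ is the only one to click with probability $e^{-\Lambda}(e^{\bar n(\alpha\xi_j)}-1)$. Therefore

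$$p=2Le^{-\Lambda}\,\mathbb E\big[e^{\bar n(\xi)}-1\big],\qquad p\,\delta\sqrt L=2Le^{-\Lambda}\,\mathbb E\big[\xi\,e^{\bar n(\xi)}\big].$$

We have $2L\,\mathbb E[\bar n(\xi)]=\Lambda$ and $2L\,\mathbb E[\xi\,\bar n(\xi)]=v'\Lambda$. Also $0\le\bar n\le\Lambda$, and on this interval the slope of the exponential lies between $1$ and $e^\Lambda$. This gives $\Lambda e^{-\Lambda}\le p\le\Lambda$.

For $\xi\ge0$ we have $\bar n(\xi)\ge\bar n(-\xi)$. Pairing $\xi$ with $-\xi$ and using the same slope bound gives

$$e^{-\Lambda}v'\Lambda\le p\,\delta\sqrt L\le v'\Lambda .$$

Dividing by $p$ proves Eq. (9).

For the single photon (11), the outcome $(j,\alpha)$ has probability $\eta[v(1+\alpha\xi_j)^2+2(1-v)]/(4L)$. Summing gives $p=\eta$ and $\delta\sqrt L=v\,\mathbb E\xi^2=v$. Equation (12) is then the condition $\varepsilon\le0.03\,\delta$, and it implies $\delta\le0.1$.

## Appendix D: Block length and mean photon number

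We prove Result 3. Note that $a\ge1$, $L>10^6a^2$ and $q=\mu=a/(4L)$.

Since $0\le\nu\le\eta\mu$, we have $\eta a/2\le\Lambda\le\eta a$ and $v'\ge v/2$. The maximum of $\eta\log(2/\eta)$ is below $1.07$, so $e^\Lambda<3$. Equation (9) gives

$$p\ge\frac{\eta a}6,\qquad\frac v{6\sqrt L}\le\delta\le\frac3{\sqrt L}<0.1 .$$

In particular, $\log(e/p)\le a+\log(3e)<5a$.

Take $f=3a/L$, which lies in $(q,1/2]$. The inequality $D(f\|q)\ge f\log(f/(eq))$ gives

$$LD(f\|q)\ge3a\log(12/e)>6a>\log(e/p),$$

so this choice is admissible. The inequality $h(f)\le f\log(e/f)$ gives $Lh(f)\le3a\log L$. Hence

$$L\varepsilon\le3a\log L+\log(2L)+5a\le5a\log L,$$

and

$$\frac\varepsilon\delta\le\frac{30\,a\log L}{v\sqrt L}\le0.03 .$$

By Result 2, the rate $p\delta^2/25\ge\eta av^2/(5400L)$ is achievable. The smallest admissible $L$ is $O\big((a/v)^2\log^2(2a/v)\big)$, which gives Eq. (10). ∎
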